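\documentclass[leqno,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\bt}{\mathbf{t}}

\begin{document}

\title{A short proof of asymptotic normality for Kendall and Spearman
spectral density estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Van Hecke, Volgushev and Dette showed that lag-window estimates built from
Kendall's $\tau$ or Spearman's $\rho$ are asymptotically normal, and that both
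limiting variances are determined by the Spearman spectrum. We give a short,
self-contained proof under weaker assumptions. It reduces both estimates to the
same quadratic form and replaces cumulant expansions and couplings by one
counting lemma. We also correct the remainder in the expansion of the bias.
\end{abstract}

\section{Introduction}\label{sec1}

Rank correlations describe the serial dependence of a stationary time series
$\{X_t\}_{t\in\Z}$ without moment assumptions, and this makes them attractive
for spectral analysis. If $\xi_k$ measures the dependence between $X_0$ and
$X_k$, and $\xi_{n,k}$ estimates it from $X_1,\dots,X_n$, the associated
spectral density and lag-window estimate are
\begin{equation}\label{def}
f_\xi(\omega)=\frac1{2\pi}\sum_{k\in\Z}\xi_ke^{-ik\omega},\qquad
\hat f_{n,\xi}(\omega)=\frac1{2\pi}\sum_{|k|\le r_n}
w\Big(\frac k{r_n}\Big)\xi_{n,k}e^{-ik\omega}.
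\end{equation}
\citet{kley} treated spectra based on linear functionals of the copula, such as
Spearman's $\rho$, under exponentially decaying dependence. \citet{hvd},
henceforth HVD, took $\xi_{n,k}$ to be a $U$-statistic. Under polynomial mixing
rates they proved consistency for general kernels and, as their main result,
asymptotic normality for Kendall's $\tau$ and Spearman's $\rho$. Recent limit
theorems for rank correlations of dependent data [see \citet{pohle},
\citet{tsyawo}] concern a fixed number of statistics, and we know of no other
proof of the result for Kendall's $\tau$.

The proof in HVD has two long parts. The degenerate terms of the Hoeffding
decomposition are bounded, uniformly in the lag, by successive couplings and a
case analysis of the positions of the indices. The linear term is expanded,
separately for $\tau$ and $\rho$, in cumulants up to order eight of several
independent copies of the process. The expansion is then evaluated by appeal to
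arguments of \citet{anderson} and \citet{rosenblatt}.

In this paper both parts are replaced, using three observations.
\begin{itemize}
\item[(1)] The linear Hoeffding kernel at lag $k$ differs from its form under
independence by an error which is summable in $k$. Under independence the
kernels for $\tau$ and $\rho$ coincide. Both estimates are therefore
asymptotically multiples of one quadratic form in the variables $F(X_t)-1/2$,
where $F$ is the marginal distribution function.
\item[(2)] If the distance between two indices $s,t$ is defined as the distance
between the sets $\{s,s+k\}$ and $\{t,t+k\}$, a ball of radius $g$ has $O(g)$
elements whatever the lag. One count, with no case analysis, then bounds all
remainders.
\item[(3)] If the blocks in the central limit argument are short, a crude bound
on their fourth moments suffices. It follows from the same count.
\end{itemize}
Several ingredients are classical. The asymptotic equivalence of $\tau$ and
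$\frac23\rho$ under independence can be found in \citet{hoeffding}, and in
\citet{fgh} for serial statistics. Bounding a mixed moment through an isolated
index is the method of \citet{yoshihara} [see also \citet{yokoyama} for moments
of partial sums]. Large and small blocks go back to Bernstein, and central limit
theorems for quadratic forms of mixing processes were given by
\citet{rosenblatt} and \citet{leerao}. The version needed here is proved in
full. We quote only the Hoeffding decomposition, the covariance inequality for
bounded mixing variables and Lyapunov's theorem.

Section \ref{sec2} fixes the notation. Section \ref{sec3} states the results and
compares them with those of HVD. All three of their theorems are recovered,
except that their formula for the bias needs an additional term $O(r_n/n)$,
without which it is false. The proofs are given in Section \ref{sec4}, and three
short lemmas are verified in Section \ref{sec5}.

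\section{U-lag-window estimates and their kernels}\label{sec2}

Let $\{X_t\}_{t\in\Z}$ be real-valued and strictly stationary with continuous
marginal distribution function $F$. Write $Y_{t,k}=(X_t,X_{t+k})$, denote its
law by $F_k$, and let $Y_1^*,Y_2^*,\dots$ be independent with law $F_k$ and
independent of the process. For a kernel $\varphi$ with $c$ arguments in $\R^2$
put
\[
U_k(\varphi)=\binom{n-|k|}{c}^{-1}
\sum_{\substack{t_1<\dots<t_c\\ t_1,\dots,t_c\in\mathcal T_k}}
\varphi(Y_{t_1,k},\dots,Y_{t_c,k}),
\]
where $\mathcal T_k$ is the set of $t$ for which both $t$ and $t+k$ lie in
$\{1,\dots,n\}$. A symmetric kernel $h$ of order $m$ defines the quantities in
\eqref{def} by $\xi_k=\E h(Y_1^*,\dots,Y_m^*)$ and $\xi_{n,k}=U_k(h)$. We also
need the bounded, centered process
\[
Z_t=z(X_t),\qquad z(x)=\sqrt3\,(2F(x)-1).
\]

\begin{example}\label{ex}
For both rank correlations we compute the mean $h^\circ(x,y)$ of $h$ when its
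first argument is $(x,y)$ and the others are independent with law $F\otimes F$.
Let $u=F(x)$ and $v=F(y)$.
\begin{itemize}
\item[(i)] Kendall's $\tau_k$ has $m=2$ and
\[
h=2I(x_1<x_2,\,y_1<y_2)+2I(x_2<x_1,\,y_2<y_1)-1 .
\]
Hence $h^\circ(x,y)=2(1-u)(1-v)+2uv-1$.
\item[(ii)] Spearman's $\rho_k$ has $m=3$ and
\[
h=\frac16\sum_{(i,j,l)}\big[12I(x_i<x_j,\,y_i<y_l)-3\big],
\]
where $(i,j,l)$ runs through the permutations of $(1,2,3)$. Hence
$h^\circ(x,y)=4[(1-u)(1-v)+u/2+v/2]-3$. Moreover,
\[
\rho_k=12\,\E[(1-F(X_0))(1-F(X_k))]-3=\E[Z_0Z_k].
\]
\end{itemize}
In both cases
\begin{equation}\label{hcirc}
h^\circ(x,y)=(2u-1)(2v-1)=\tfrac13z(x)z(y).
\end{equation}
Both kernels are unchanged when the $x$'s and $y$'s are interchanged, so that
$\xi_{-k}=\xi_k$ and $\xi_{n,-k}=\xi_{n,k}$.
\end{example}

A kernel is called \emph{$F_k$-degenerate} if integrating any one of its
arguments with respect to $F_k$ gives zero. The decomposition of Hoeffding [see
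\citet{lee}] is the algebraic identity
\begin{equation}\label{hoeff}
\xi_{n,k}-\xi_k=\sum_{c=1}^m\binom mcU_k(h_{c,k})
\end{equation}
with the $F_k$-degenerate kernels
\begin{equation}\label{hck}
h_{c,k}(\mathbf y_1,\dots,\mathbf y_c)=\sum_{J\subset\{1,\dots,c\}}(-1)^{c-\#J}\,
\E h\big((\mathbf y_j)_{j\in J},Y^*_{\#J+1},\dots,Y^*_m\big).
\end{equation}

For probability measures let $\|P-Q\|_{\TV}=\sup_A|P(A)-Q(A)|$. The mixing
coefficient $\beta(g)$ is this distance between the joint law of $(X_t)_{t\le0}$
and $(X_t)_{t\ge g}$ and the product of their laws. The coefficient $\alpha(g)$
is the same supremum taken over product sets only. Suppose that $V_1,\dots,V_j$
are complex variables of modulus at most one which are functions of the process
on successive time intervals, at distance at least $g\ge1$ from each other. Then
\begin{equation}\label{cov}
\Big|\E\prod_{l=1}^jV_l-\prod_{l=1}^j\E V_l\Big|\le16(j-1)\alpha(g).
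\end{equation}
For $j=2$ this is Theorem 17.2.1 of \citet{il}, applied to real and imaginary
parts, and the general case follows by induction.

\section{Asymptotic theory}\label{sec3}

\subsection{Consistency}

We write $r=r_n$. The first two of the following conditions are used throughout.
\begin{itemize}
\item[(A0)] The process is strictly stationary, $F$ is continuous,
$\sum_k|\xi_k|<\infty$, and $\beta(g)=O(g^{-\gamma})$ for some $\gamma>1$.
\item[(A1)] The function $w$ is even, continuous on $[-1,1]$ and zero elsewhere,
with $|w|\le w(0)=1$. Moreover $r\to\infty$ and $r=o(n)$.
\item[(A2)] There are $M,\delta>0$ with $\gamma\delta/(2+\delta)>1$ such that
$\E|h(Y_{t_1,k},\dots,Y_{t_m,k})|^{2+\delta}\le M$ for all
$t_1,\dots,t_m,k\in\Z$.
\end{itemize}

\begin{theorem}\label{thm1}
Let $h$ be a symmetric kernel. If (A0) -- (A2) hold and $r=o(\sqrt n)$, then
$\hat f_{n,\xi}(\omega)\to f_\xi(\omega)$ in $L^2$, and hence in probability,
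for every $\omega\in\R$.
\end{theorem}

\subsection{Asymptotic distribution}

Now let $\xi$ be Kendall's $\tau$ or Spearman's $\rho$. We use the following
conditions, the last one only for the bias.
\begin{itemize}
\item[(B1)] $\alpha(g)=O(g^{-\nu})$ for some $\nu>4$.
\item[(B2)] $r=o(n^\theta)$ for some $\theta\in(0,1]$ with $\theta<\gamma-1$.
\item[(B3)] For some $d>0$ the limit $C_w(d)=\lim_{u\to0}(1-w(u))/|u|^d$ exists
and is finite, and $\sum_k|k|^d|\xi_k|<\infty$.
\end{itemize}
Define
\[
\bar f_{n,\xi}(\omega)=\frac1{2\pi}\sum_{|k|\le r}w\Big(\frac kr\Big)\xi_ke^{-ik\omega},
\qquad
f^{[d]}_\xi(\omega)=\frac1{2\pi}\sum_{k\in\Z}|k|^d\xi_ke^{-ik\omega}.
\]

\begin{theorem}\label{thm2}
Let $\xi\in\{\tau,\rho\}$ and $\omega\in(-\pi,\pi]$, and assume (A0), (A1), (B1)
and (B2). Then
\begin{equation}\label{clt}
\sqrt{\frac nr}\Big(\hat f_{n,\xi}(\omega)-\E\hat f_{n,\xi}(\omega)\Big)
\overset{\mathcal D}{\longrightarrow}\mathcal N\big(0,\sigma^2_\xi(\omega)\big),
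\end{equation}
where
\[
\sigma_\rho^2(\omega)=\big(1+I(\omega\in\{0,\pi\})\big)f_\rho^2(\omega)
\int_{-1}^1w^2(u)\,du,\qquad
\sigma_\tau^2(\omega)=\frac49\,\sigma_\rho^2(\omega).
\]
For $f_\rho(\omega)=0$ this means convergence to zero in probability.
Furthermore,
\begin{equation}\label{mean}
\E\hat f_{n,\xi}(\omega)=\bar f_{n,\xi}(\omega)+O(r/n),
\end{equation}
so that \eqref{clt} also holds with the centering $\bar f_{n,\xi}(\omega)$. If
in addition (B3) is satisfied, then
\begin{equation}\label{bias}
\bar f_{n,\xi}(\omega)-f_\xi(\omega)=-C_w(d)\,r^{-d}f_\xi^{[d]}(\omega)+o(r^{-d}).
\end{equation}
\end{theorem}

The proof also explains why the Spearman spectrum appears in $\sigma_\tau^2$. By
\eqref{reduction} below,
\[
\hat f_{n,\tau}(\omega)-\bar f_{n,\tau}(\omega)
=\tfrac23\big(\hat f_{n,\rho}(\omega)-\bar f_{n,\rho}(\omega)\big)
+o_{\Prob}\big(\sqrt{r/n}\big).
\]

\begin{remark}
The conditions of HVD imply ours. Their (C0) -- (C3) require $r$ to be a power
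of $n$ with exponent in $(0,1/2)$, contain the moment bound in (A2), and set
$\gamma=(2+\delta')/\delta'$ with $0<\delta'<\delta$. This gives
$\gamma\delta/(2+\delta)>1$. Their (N1) is (B1) with $\nu>7$, and their (N2)
contains (B3). Their (N3) is $r=o(n^\theta)$ with
\[
\theta=\min\Big\{\frac{2(\delta-\delta')}{\delta'(2+\delta)},1\Big\}
<\frac2{\delta'}=\gamma-1 .
\]
HVD also use bounded variants of the kernels in Example \ref{ex} which differ
from them only at ties. As $F$ is continuous, $\Prob(X_s=X_t)\le\beta(|s-t|)$
for $s\ne t$. Such a variant therefore changes each $\xi_{n,k}$, $|k|\le r$, by
$O(1/n)$ and the estimate by $O(r/n)$ in $L^1$, and Theorem \ref{thm2} holds for
it as well.
\end{remark}

\begin{remark}
HVD state \eqref{bias} with $\E\hat f_{n,\xi}$ in place of $\bar f_{n,\xi}$,
although their calculation concerns $\bar f_{n,\xi}$. By \eqref{mean} their
statement holds if $r^{d+1}=o(n)$. This covers the rate $r\asymp n^{1/(2d+1)}$
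which balances squared bias and variance.

The restriction cannot be dropped. Let the $X_t$ be independent, so that
$\bar f_{n,\xi}=f_\xi$, $f^{[d]}_\xi=0$ and $\xi_{n,0}=\xi_0=1$ almost surely,
and let $1\le k\le r$. The summand of $\tau_{n,k}$ with indices $s<t$ has mean
zero unless $t=s+k$, in which case its mean is $-1/3$. Thus
$\E\tau_{n,k}=-\frac13(n-2k)/\binom{n-k}2$ [compare \citet{fgh}]. Similarly,
$\rho_{n,k}$ is the average of $12I(X_s<X_t,\,X_{s+k}<X_{u+k})-3$ over distinct
$s,t,u$. The mean of this term is zero unless $t=s+k$, $s=u+k$ or $t=u+k$. When
exactly one of these equations holds, the mean is $-1$, $-1$ or $1$,
respectively. Each equation holds for $(1+o(1))n^2$ triples, and two hold
together for $O(n)$ triples. In both cases, therefore,
$n\E\xi_{n,k}\to-m/3$ uniformly in $k$, and
\[
\E\hat f_{n,\xi}(0)-f_\xi(0)=-\frac{mr}{6\pi n}\Big(\int_{-1}^1w(u)\,du+o(1)\Big).
\]
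If $\int w\neq0$, this is $o(r^{-d})$ only when $r^{d+1}=o(n)$. For instance,
$w(u)=(1-u^2)_+$, $d=2$ and $r=n^{2/5}$ satisfy all conditions of HVD, but the
bias is of exact order $n^{-3/5}$, whereas $r^{-2}=n^{-4/5}$.
\end{remark}

\section{Proofs}\label{sec4}

Throughout, $n$ is so large that $1\le r\le n/2$ and $n\ge2m$. Constants $C$ do
not depend on $n$, on lags or on time indices, and $\|\cdot\|_p$ is the norm of
$L^p(\Prob)$. For $\bt=(t_1,\dots,t_j)\in\Z^j$ with $j\ge2$ define
\[
G_k(\bt)=\max_i\min_{l\ne i}\Delta_k(t_i,t_l),\qquad
\Delta_k(s,t)=\min\{|s-t|,\,|s-t-k|,\,|s-t+k|\}.
\]
Thus $G_k(\bt)$ is the distance from the most isolated of the sets
$\{t_i,t_i+k\}$ to the union of the others. The following three lemmas are
proved in Section \ref{sec5}.

\begin{lemma}\label{count}
Let $j\ge2$, $0<\lambda\le j/2$ and $\kappa>\lambda$. For every set $T$ of $N$
integers and every $k\in\Z$,
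\[
\sum_{\bt\in T^j}(1+G_k(\bt))^{-\kappa}\le CN^{j-\lambda},
\]
where $C$ depends only on $j$, $\lambda$ and $\kappa$.
\end{lemma}

\begin{lemma}\label{split}
Let $P_A$ denote the law of $(X_t)_{t\in A}$. If $A,B\subset\Z$ are finite sets
at distance at least $g\ge1$ and $\#A\le2$, then
$\|P_{A\cup B}-P_A\otimes P_B\|_{\TV}\le7\beta(g)$.
\end{lemma}

\begin{lemma}\label{ustat}
Assume (A0), and let $|k|\le n/2$ and $1\le c\le m$.
\begin{itemize}
\item[(i)] If $\varphi$ is a bounded $F_k$-degenerate kernel of order $c$,
$0<\lambda\le c$ and $\lambda<\gamma$, then
$\|U_k(\varphi)\|_2\le C\|\varphi\|_\infty n^{-\lambda/2}$.
\item[(ii)] If moreover $c\ge2$, then
$|\E U_k(\varphi)|\le C\|\varphi\|_\infty n^{-1}$.
\item[(iii)] If $h$ satisfies (A2), then $\|U_k(h_{c,k})\|_2\le Cn^{-1/2}$.
\end{itemize}
The constants in (i) and (ii) do not depend on $\varphi$.
\end{lemma}

\subsection{Proof of Theorem \ref{thm1}}

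By \eqref{hoeff} and Lemma \ref{ustat}(iii),
$\|\hat f_{n,\xi}(\omega)-\bar f_{n,\xi}(\omega)\|_2\le Crn^{-1/2}\to0$.
Dominated convergence gives $\bar f_{n,\xi}(\omega)\to f_\xi(\omega)$.
\hfill$\Box$

\subsection{Proof of Theorem \ref{thm2} -- main arguments}

In \eqref{hoeff} the term $c=1$ has mean zero, and the others have mean $O(1/n)$
by Lemma \ref{ustat}(ii). Summing over $|k|\le r$ proves \eqref{mean}. Under
(B3) the function $(1-w(u))/|u|^d$ is bounded on $\R\setminus\{0\}$, so
\eqref{bias} follows by dominated convergence from
\[
r^d\big(\bar f_{n,\xi}(\omega)-f_\xi(\omega)\big)
=-\frac1{2\pi}\sum_{k\ne0}\frac{1-w(k/r)}{|k/r|^d}\,|k|^d\xi_ke^{-ik\omega}.
\]

For the proof of \eqref{clt} put
\[
a_k=\frac n{n-k}\,w\Big(\frac kr\Big)\cos(k\omega)\quad(1\le k\le r),
\qquad a_k=0\quad\text{otherwise},
\]
so that $|a_k|\le2$, and consider the centered quadratic form
\[
Q_n=\sum_{t=1}^nW_t,\qquad W_t=\sum_{k=1}^{n-t}a_k(Z_tZ_{t+k}-\rho_k).
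\]
It is the same for $\tau$ and $\rho$. We will show that
\begin{gather}
\Big\|\hat f_{n,\xi}(\omega)-\bar f_{n,\xi}(\omega)-\frac m{3\pi n}Q_n\Big\|_2
\le C\big(n^{-1/2}+rn^{-(1+\theta)/2}\big),\label{reduction}\\
\frac{Q_n}{\sqrt{nr}}\overset{\mathcal D}{\longrightarrow}
\mathcal N\big(0,\pi^2\sigma_\rho^2(\omega)\big).\label{qclt}
\end{gather}
The bound in \eqref{reduction} is $o(\sqrt{r/n})$, because $r\to\infty$ and
$r=o(n^\theta)$. Hence
$\sqrt{n/r}\,(\hat f_{n,\xi}(\omega)-\bar f_{n,\xi}(\omega))$ converges to the
centered normal law with variance $(m/3)^2\sigma_\rho^2(\omega)$, where $m=2$
for $\tau$ and $m=3$ for $\rho$. By \eqref{mean} and $r/n=o(\sqrt{r/n})$, this
proves \eqref{clt}. \hfill$\Box$

\subsubsection{Proof of (\ref{reduction})}

Let $1\le k\le r$. Since $\|F_k-F\otimes F\|_{\TV}\le\beta(k)$ and $h$ is
bounded, \eqref{hcirc} shows that the function
\[
(x,y)\mapsto\E h\big((x,y),Y_2^*,\dots,Y_m^*\big)-\tfrac13z(x)z(y)
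\]
is bounded in absolute value by $C\beta(k)$. Subtracting its mean under $F_k$,
we find that
\[
e_k(x,y)=h_{1,k}(x,y)-\tfrac13\big(z(x)z(y)-\rho_k\big)
\]
is an $F_k$-degenerate kernel of order one with $\|e_k\|_\infty\le C\beta(k)$.
Now \eqref{hoeff} reads
\begin{gather*}
\xi_{n,k}-\xi_k=\frac m{3(n-k)}\sum_{t=1}^{n-k}(Z_tZ_{t+k}-\rho_k)+R_k,\\
R_k=mU_k(e_k)+\sum_{c=2}^m\binom mcU_k(h_{c,k}).
\end{gather*}
Lemma \ref{ustat}(i), with $\lambda=1$ for $c=1$ and $\lambda=1+\theta$ for
$c\ge2$, gives
\[
\|R_k\|_2\le C\big(\beta(k)n^{-1/2}+n^{-(1+\theta)/2}\big),\qquad
\|\xi_{n,0}-\xi_0\|_2\le Cn^{-1/2}.
\]
By the symmetry in $k$, the variable on the left of \eqref{reduction} equals
\[
\frac1{2\pi}(\xi_{n,0}-\xi_0)
+\frac1\pi\sum_{1\le k\le r}w\Big(\frac kr\Big)\cos(k\omega)R_k .
\]
The claim follows from the triangle inequality and $\sum_k\beta(k)<\infty$.

\subsubsection{Proof of (\ref{qclt})}

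Let $q=\lceil r+n^{1/4}\rceil$. Since $r=o(n)$ we have $q^3=o(nr^2)$, so there
are integers $p=p_n$ with
\[
q=o(p),\qquad p^3=o(nr^2).
\]
In particular $p=o(n)$, and $\mu=\lfloor n/(p+q)\rfloor$ satisfies
$\mu p/n\to1$. Define the block sums
\[
S_j=\sum_{t=1}^pW_{(j-1)(p+q)+t}\qquad(j=1,\dots,\mu).
\]
Each $W_t$ occurring here has $n-t\ge q\ge r$ and so contains all lags up to
$r$. Thus the $S_j$ are identically distributed. In Section \ref{moments} we
verify that
\begin{align}
\E\Big(\sum_{t\in A}W_t\Big)^2&\le Cr\,\#A
\qquad\text{for all }A\subset\{1,\dots,n\},\label{m1}\\
\E S_1^2/(pr)&\to\pi^2\sigma_\rho^2(\omega),\label{m2}\\
\E S_1^4&\le Cp^4.\label{m3}
\end{align}
By \eqref{m1}, $\E(Q_n-\sum_jS_j)^2\le Cr(n-\mu p)=o(nr)$, so it suffices to
consider $\sum_jS_j/\sqrt{nr}$. The $S_j$ depend on time intervals at distance
at least $q-r\ge n^{1/4}$ from each other. By \eqref{cov} and (B1), replacing
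them by independent copies changes the characteristic function of their sum by
at most $16\mu\,\alpha(\lceil n^{1/4}\rceil)=O(n^{1-\nu/4})=o(1)$. Finally,
\[
\frac{\mu\,\E S_1^2}{nr}\to\pi^2\sigma_\rho^2(\omega),\qquad
\frac{\mu\,\E S_1^4}{(nr)^2}\le\frac{Cp^3}{nr^2}\to0 .
\]
Hence \eqref{qclt} follows from Lyapunov's theorem if $\sigma_\rho^2(\omega)>0$,
and from Chebyshev's inequality otherwise.

\subsection{Proof of (\ref{m1}) -- (\ref{m3})}\label{moments}

\subsubsection{Proof of (\ref{m1})}

By \eqref{cov} and (B1), $\sum_u|\rho_u|<\infty$. For $u\in\Z$ and $k,l\ge1$
define $D(u,k,l)$ by
\begin{equation}\label{D}
\Cov(Z_0Z_k,Z_uZ_{u+l})=\rho_u\rho_{u+l-k}+D(u,k,l).
\end{equation}
We claim that $D$ is absolutely summable. Arrange the four times in the array
\[
\begin{pmatrix}0&k\\u&u+l\end{pmatrix}.
\]
Then $D=\E[Z_0Z_kZ_uZ_{u+l}]-\rho_k\rho_l-\rho_u\rho_{u+l-k}$, where the two
products belong to the rows and to the columns. Cut the time axis at the largest
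gap between the ordered times, and let $g\ge1$ be the length of this gap. We
apply \eqref{cov} across the cut.

If one time is cut off from the other three, all three terms of $D$ are
$O(\alpha(g))$, because $\E Z_t=0$. Otherwise the cut separates the two rows or
the two columns; it cannot separate the diagonals, since both rows are
increasing. The fourth moment is then within $O(\alpha(g))$ of the corresponding
product, and the other product is $O(\alpha(g))$. So $|D|\le C\alpha(g)$ in
either case. Since $|u|,k,l\le3g$,
\begin{equation}\label{Dsum}
\sum_{u\in\Z}\sum_{k,l\ge1}|D(u,k,l)|
\le C\sum_{u\in\Z}\sum_{k,l\ge1}(|u|+k+l)^{-\nu}<\infty .
\end{equation}
For every $t$ we obtain from \eqref{D} that
\[
\sum_{s=1}^n|\Cov(W_t,W_s)|
\le4r\Big(\sum_u|\rho_u|\Big)^2+4\sum_{u,k,l}|D(u,k,l)|\le Cr,
\]
and summation over $t\in A$ gives \eqref{m1}.

\subsubsection{Proof of (\ref{m2})}

By \eqref{D}, \eqref{Dsum} and the substitution $v=u+l-k$,
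\begin{equation}\label{var}
\frac{\E S_1^2}{pr}=\sum_{u,v\in\Z}\Big(1-\frac{|u|}p\Big)_+\rho_u\rho_v\,
\frac1r\sum_ka_ka_{k+v-u}+O(1/r).
\end{equation}
Fix $j\in\Z$. Uniformly over those $k$ for which $k,k+j\in[1,r]$,
\[
a_ka_{k+j}=\tfrac12w^2(k/r)\big[\cos(j\omega)+\cos((2k+j)\omega)\big]+o(1).
\]
If $\omega\in\{0,\pi\}$, the two cosines are equal. Otherwise the second has
bounded partial sums in $k$, and its contribution to the average over $k$ tends
to zero, as one sees by approximating $w^2$ uniformly by step functions.
Therefore
\[
\frac1r\sum_ka_ka_{k+j}\to
\frac{1+I(\omega\in\{0,\pi\})}4\,\cos(j\omega)\int_{-1}^1w^2(x)\,dx .
\]
These averages are bounded by $4$ in absolute value, so dominated convergence
applies in \eqref{var}. The identity
\[
\sum_{u,v}\rho_u\rho_v\cos((v-u)\omega)
=\Big|\sum_u\rho_ue^{-iu\omega}\Big|^2=4\pi^2f_\rho^2(\omega)
\]
now gives \eqref{m2}.

\subsubsection{Proof of (\ref{m3})}

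Let $\bt\in\Z^8$ and $g=G_0(\bt)\ge1$. Some $t_i$ is at distance at least $g$
from all other coordinates. Apply \eqref{cov} to the product of the earlier
factors of $Z_{t_1}\cdots Z_{t_8}$, the centered factor $Z_{t_i}$, and the
product of the later factors. This gives
\[
|\E[Z_{t_1}\cdots Z_{t_8}]|\le C(1+G_0(\bt))^{-\nu},
\]
which is trivially true also for $G_0(\bt)=0$. Now $S_1=S-\E S$ with
$S=\sum_{t=1}^p\sum_ka_kZ_tZ_{t+k}$. For large $n$ we have $r\le p$, so $S$ is a
quadratic form in $Z_1,\dots,Z_{2p}$ with coefficients of modulus at most $2$.
Hence
\[
\E S_1^4\le16\,\E S^4
\le C\sum_{\bt\in\{1,\dots,2p\}^8}(1+G_0(\bt))^{-\nu}\le Cp^4
\]
by Lemma \ref{count} with $j=8$, $\lambda=4$ and $\kappa=\nu$. \hfill$\Box$

\section{Appendix: proofs of the lemmas}\label{sec5}

\subsection{Proof of Lemma \ref{count}}

Let $t_1,\dots,t_j$ be independent and uniform on $T$. For an integer $g\ge1$,
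join $i\neq l$ by an edge if $\Delta_k(t_i,t_l)<g$. Given $t_l$, this has
probability at most $6g/N$. If $G_k(\bt)<g$, the graph has no isolated vertex.
It then has at most $j/2$ components, and hence contains a forest with at least
$j/2\ge\lambda$ edges. Removing leaves one at a time shows that a given such
forest is present with probability at most $\min\{1,6g/N\}^{\lambda}$. The
number of forests depends only on $j$, so that
$\Prob(G_k(\bt)<g)\le C(g/N)^\lambda$. Splitting according to
$2^s\le1+G_k(\bt)<2^{s+1}$, we get
\[
\E(1+G_k(\bt))^{-\kappa}\le C\sum_{s\ge0}2^{-s\kappa}(2^{s+1}/N)^\lambda
\le CN^{-\lambda}.
\]
Multiplication by $N^j$ gives the assertion. \hfill$\Box$

\subsection{Proof of Lemma \ref{split}}

List $A\cup B$ in increasing order and divide it into maximal runs of elements
of the same set. There are at most five runs, at distance at least $g$ from each
other. Splitting them off from left to right shows that the joint law of any $j$
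runs is within $(j-1)\beta(g)$ of the product of their laws. Thus $P_{A\cup B}$
is within $4\beta(g)$, and $P_A\otimes P_B$ within $3\beta(g)$, of the product
of the laws of all runs. \hfill$\Box$

\subsection{Proof of Lemma \ref{ustat}}

(i) The square of $U_k(\varphi)$ is an average of $\binom{n-|k|}c^2\ge n^{2c}/C$
terms
\[
\Phi_{\bt}=\varphi(Y_{t_1,k},\dots,Y_{t_c,k})\,
\varphi(Y_{t_{c+1},k},\dots,Y_{t_{2c},k}),\qquad\bt\in\mathcal T_k^{2c}.
\]
Suppose that $g=G_k(\bt)\ge1$, the maximum being attained at $i$. Put
$A=\{t_i,t_i+k\}$ and $B=\bigcup_{l\ne i}\{t_l,t_l+k\}$. Under $P_A\otimes P_B$
the argument $Y_{t_i,k}$ has law $F_k$ and is independent of all other
arguments, so $\Phi_{\bt}$ has mean zero by degeneracy. Lemma \ref{split} gives
$|\E\Phi_{\bt}|\le14\|\varphi\|_\infty^2\beta(g)$. Hence
\[
|\E\Phi_{\bt}|\le C\|\varphi\|_\infty^2(1+G_k(\bt))^{-\gamma},
\]
which also holds if $G_k(\bt)=0$. Now apply Lemma \ref{count} with $j=2c$ and
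$\kappa=\gamma$.

\medskip\noindent
(ii) Repeat the argument with a single factor $\varphi$, and apply Lemma
\ref{count} with $j=c$, $\lambda=1$ and $\kappa=\gamma$.

\medskip\noindent
(iii) The bound in (A2) remains true if some arguments of $h$ are replaced by
the independent variables $Y_l^*$. Indeed, send the corresponding times to
infinity one after the other. By Lemma \ref{split} the joint laws converge in
total variation, so the bound passes to the limit for
$\min\{|h|^{2+\delta},K\}$, and we let $K\to\infty$. By \eqref{hck} and Jensen's
inequality,
\[
\|h_{c,k}(Y_{t_1,k},\dots,Y_{t_c,k})\|_{2+\delta}\le2^cM^{1/(2+\delta)},
\]
and the same holds with one argument replaced by $Y_1^*$.

Now take $\varphi=h_{c,k}$ in the proof of (i), and write $P=P_{A\cup B}$ and
$Q=P_A\otimes P_B$. By the Cauchy--Schwarz inequality,
$|\Phi_{\bt}|^{1+\delta/2}$ has integral at most $C$ under both laws. Since
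$\int\Phi_{\bt}\,dQ=0$, H\"older's inequality for the measure $|P-Q|$ yields, as
in \citet{yoshihara},
\[
|\E\Phi_{\bt}|\le\int|\Phi_{\bt}|\,d|P-Q|
\le C\|P-Q\|_{\TV}^{\delta/(2+\delta)}
\le C(1+G_k(\bt))^{-\gamma\delta/(2+\delta)}.
\]
For $G_k(\bt)=0$ the final bound follows directly from the Cauchy--Schwarz
inequality. Lemma \ref{count} with $j=2c$, $\lambda=1$ and
$\kappa=\gamma\delta/(2+\delta)$ completes the proof. \hfill$\Box$

\end{document}
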